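\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\bfa}{\mathbf{a}}
\newcommand{\bfb}{\mathbf{b}}
\newcommand{\pia}{\pi^{\mathbf{a}}}
\newcommand{\ldim}{\underline{\dim}}
\newcommand{\udim}{\overline{\dim}}
\newcommand{\mAnd}{\quad\text{and}\quad}

\title[Intermediate dimensions under self-affine codings: a short proof]
{A short proof of the capacity formula for intermediate dimensions
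under self-affine codings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Z.~Feng proved that the intermediate dimensions of the image of any subset $E$
of the symbolic space under a typical self-affine coding map equal certain
capacity dimensions of $E$. We give a short, self-contained proof that uses no
equilibrium measures. The upper bound comes from a maximal finite subset of
$E$, and the lower bound from the Cauchy--Schwarz inequality. The same two
arguments give Feng's formulas for the generalized intermediate dimensions under
codings, orthogonal projections and fractional Brownian motions, without his
growth condition on the scale function.
\end{abstract}

\maketitle

\section{Introduction}

The images of a fixed set under a parametrized family of maps often have the
same dimension for almost all parameters; see \cite{Falconer2026} for a recent
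survey. This note concerns the intermediate dimensions of images under the
coding maps of affine iterated function systems.

Fix invertible real $d\times d$ matrices $T_1,\dots,T_m$ with
$\lambda:=\max_j\|T_j\|<1$, and let $\Sigma=\{1,\dots,m\}^{\mathbb N}$. For
$\bfa=(a_1,\dots,a_m)\in\R^{dm}$, the \emph{coding map} of the system
$\{z\mapsto T_jz+a_j\}_{j=1}^m$ is
\begin{equation}\label{eq:coding}
  \pia(x)=a_{x_1}+T_{x_1}a_{x_2}+T_{x_1}T_{x_2}a_{x_3}+\cdots
  \qquad(x\in\Sigma).
\end{equation}
It is continuous in $x$, linear in $\bfa$, and satisfies
$|\pia(x)|\le|\bfa|/(1-\lambda)$.

Falconer \cite{Falconer1988} determined the Hausdorff and box-counting
dimensions of the self-affine set $\pia(\Sigma)$ for Lebesgue almost every
$\bfa$ when $\lambda<1/3$, and Solomyak \cite{Solomyak1998} did so when
$\lambda<1/2$. D.-J.~Feng, Lo and Ma \cite{FLM} treated the Hausdorff, packing
and box-counting dimensions of $\pia(E)$ for Borel sets $E\subset\Sigma$.
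Z.~Feng \cite{Feng} then treated the intermediate dimensions of Falconer, Fraser
and Kempton \cite{FFK} and their generalization by Banaji \cite{Banaji}. We
recall both notions at once. Sets whose dimensions are taken are always
non-empty and bounded, and $|U|$ is the diameter of $U$.

\begin{definition}\label{def:dim}
A \emph{scale function} is a non-decreasing function $\Phi$ on an interval
$(0,Y)\subset(0,1)$ with $0<\Phi(r)\le r$. For $F\subset\R^N$ and $s\ge0$, let
\[
  S^s_r(F)=\inf\Big\{\sum_i|U_i|^s\colon F\subset\bigcup_iU_i,\
  \Phi(r)\le|U_i|\le r\Big\}.
\]
The \emph{lower} and \emph{upper $\Phi$-intermediate dimensions} of $F$ are
\begin{align*}
  \ldim_\Phi F&=\inf\{s\ge0\colon \liminf_{r\to0}S^s_r(F)=0\},\\
  \udim_\Phi F&=\inf\{s\ge0\colon \limsup_{r\to0}S^s_r(F)=0\}.
\end{align*}
For $\Phi(r)=r^{1/\theta}$ with $0<\theta\le1$, these are the
\emph{$\theta$-intermediate dimensions}.
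\end{definition}

Our aim is a short proof of the following theorem. The capacity dimensions
$\ldim_{C,\Phi}E$ and $\udim_{C,\Phi}E$ are those of \cite{Feng} and are
recalled in Section~\ref{sec:prelim}. We write $\calL^{dm}$ for Lebesgue
measure on $\R^{dm}$.

\begin{theorem}\label{thm:main}
Let $\Phi$ be a scale function and $E\subset\Sigma$.
\begin{enumerate}[(i)]
\item For every $\bfa\in\R^{dm}$,
\[
  \ldim_\Phi\pia(E)\le\ldim_{C,\Phi}E\mAnd
  \udim_\Phi\pia(E)\le\udim_{C,\Phi}E.
\]
\item Suppose that $\|T_i\|+\|T_j\|<1$ for all $i\ne j$, as is the case when
$\lambda<1/2$. Then both inequalities are equalities for $\calL^{dm}$-a.e.\
$\bfa$.
\end{enumerate}
\end{theorem}

The case $\Phi(r)=r^{1/\theta}$ is the first main theorem of \cite{Feng}. The
second main theorem there covers scale functions with $\Phi(r)/r\to0$ that
satisfy the growth condition
\begin{equation}\label{eq:growth}
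  \lim_{r\to0}r^\varepsilon\log\Phi(r)=0\qquad\text{for all }\varepsilon>0.
\end{equation}
It also has two Euclidean parts, which we recover as well. Let $\gamma_{d,p}$ be
the invariant probability measure on the Grassmannian $G(d,p)$, and let $P_V$ be
the orthogonal projection onto $V\in G(d,p)$. For $0<\alpha<1$, let
$B_\alpha\colon\R^d\to\R^p$ be index-$\alpha$ fractional Brownian motion. Thus
$B_\alpha$ is continuous, and $B_\alpha(x)-B_\alpha(y)$ is a centered Gaussian
vector with covariance $|x-y|^{2\alpha}$ times the identity. Put
$\Phi_\alpha(r)=\Phi(r^\alpha)^{1/\alpha}$. The dimension profiles
$\ldim^\tau_\Phi E$ and $\udim^\tau_\Phi E$ are also defined in
Section~\ref{sec:prelim}.

\begin{theorem}\label{thm:euclid}
Let $\Phi$ be a scale function and $E\subset\R^d$.
\begin{enumerate}[(i)]
\item For every $V\in G(d,p)$,
\[
  \ldim_\Phi P_VE\le\ldim^p_\Phi E\mAnd\udim_\Phi P_VE\le\udim^p_\Phi E,
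\]
with equality in both for $\gamma_{d,p}$-a.e.\ $V$.
\item Almost surely,
\[
  \ldim_\Phi B_\alpha(E)=\frac1\alpha\,\ldim^{\alpha p}_{\Phi_\alpha}E\mAnd
  \udim_\Phi B_\alpha(E)=\frac1\alpha\,\udim^{\alpha p}_{\Phi_\alpha}E.
\]
\end{enumerate}
\end{theorem}

The proofs in \cite{Feng} follow the capacity method of
\cite{Falconer2021,BFF,Burrell}. For the upper bound, a cover is extracted from
the potential of an equilibrium measure by pigeonholing. The Euclidean cases
need a second covering argument, based on the Besicovitch theorem, as well as
estimates for capacities under H\"older maps and L\'evy's modulus of
continuity. For the lower bound, a truncated kernel is integrated over the
parameter, and the energy bound is converted into a potential bound on a subset
and then into a mass distribution principle. Daw and Attia \cite{DawAttia} also
work with equilibrium measures. They state a theorem on orthogonal projections
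without \eqref{eq:growth}, for differently normalized profiles.

We use none of these steps. For the upper bound we take a largest finite set
$A\subset E$ whose image overcrowds no cube. The full cubes cover the image of
$E$, and the uniform measure on $A$ has small energy, so this one set bounds the
covering sum above and the capacity below. For the lower bound we apply the
Cauchy--Schwarz inequality to an arbitrary cover. In both arguments the scales
are summed as a geometric series, which is why \eqref{eq:growth} is not needed.
All three families of maps are handled by the same two propositions, and the
proof of Theorem~\ref{thm:main} quotes no result from fractal geometry or
potential theory.

The ingredients have precedents. The set $A$ is a discrete Frostman set in the
sense of F\"assler and Orponen \cite[Proposition~A.1]{FO}. Frostman lemmas for
intermediate dimensions appear in \cite[Proposition~2.3]{FFK} and
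\cite[Lemma~5.2]{Banaji}, and Zhang \cite{Zhang} uses them to study box
dimension profiles. The Cauchy--Schwarz step is a weighted form of a standard
estimate for covering numbers; compare \cite{Falconer2021}. Absorbing losses in
a gap between two exponents is also a familiar device, used by Li and Xi
\cite{LiXi} for macroscopic dimensions. The kernels are Feng's. What we add is
the observation that a Frostman set chosen for the \emph{image} can be tested
directly against these kernels, and the short proof that results.

Section~\ref{sec:prelim} recalls the capacities. Sections~\ref{sec:UB}
and~\ref{sec:LB} prove the two parts of Theorem~\ref{thm:main}, and
Section~\ref{sec:euclid} deduces Theorem~\ref{thm:euclid}.
Section~\ref{sec:remarks} comments on the hypotheses.

\section{Preliminaries}\label{sec:prelim}

Fix a scale function $\Phi$. We write $a\lesssim b$ if $a\le cb$, where $c$ may
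depend on fixed data such as the matrices, maps and exponents. It never depends
on scales, points, words, finite sets or measures.

\subsection{Capacity dimensions}
By a \emph{kernel} on a compact metric space $X$ we mean a family of continuous
functions $K_u\colon X\times X\to(0,1]$, $u>0$, that is non-decreasing in $u$
and satisfies $K_{2u}\lesssim K_u$. For $E\subset X$ and $s\ge0$, put
\[
  J^s_r(x,y)=\sup_{\Phi(r)\le u\le r}u^{-s}K_u(x,y),\qquad
  C^s_r(E)=\Big(\inf_\mu\iint J^s_r\,d\mu\,d\mu\Big)^{-1},
\]
where $\mu$ runs over the Borel probability measures on the closure
$\overline E$. Define
\begin{align*}
  \ldim_{K,\Phi}E&=\inf\{s\ge0\colon\liminf_{r\to0}C^s_r(E)<\infty\},\\
  \udim_{K,\Phi}E&=\inf\{s\ge0\colon\limsup_{r\to0}C^s_r(E)<\infty\}.
\end{align*}

Two kernels are of interest. For a finite word $I=i_1\cdots i_n$, let
$[I]\subset\Sigma$ be its cylinder and $T_I=T_{i_1}\cdots T_{i_n}$, and let
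$\alpha_1(T_I),\dots,\alpha_d(T_I)$ be the singular values of $T_I$. The empty
word gives $\Sigma$ and the identity matrix. As in \cite{JPS}, set
\[
  Z_u(I)=\prod_{k=1}^d\min\Big\{1,\frac{u}{\alpha_k(T_I)}\Big\}.
\]
Write $x|n$ for the first $n$ letters of $x\in\Sigma$, and $x\wedge y$ for the
longest common prefix of $x$ and $y$. The kernel on $\Sigma$ given by
$K_u(x,y)=Z_u(x\wedge y)$ for $x\ne y$ and $K_u(x,x)=1$ defines the
\emph{capacity dimensions} $\ldim_{C,\Phi}E$ and $\udim_{C,\Phi}E$. For
$E\subset\R^d$ and $\tau>0$, the kernel $\min\{1,(u/|x-y|)^\tau\}$ on
$\overline E$ defines the \emph{dimension profiles} $\ldim^\tau_\Phi E$ and
$\udim^\tau_\Phi E$.

For $\Phi(r)=r^{1/\theta}$, the capacity dimensions are introduced in
\cite{Feng} as the zeros of the lower and upper limits of
$\log C^s_r(E)/(-\log r)$ as $r\to0$. This gives the same numbers. Indeed, the
definition of $J^s_r$ and the bounds $u^d\le Z_u\le1$ for $u\le1$ show that
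\[
  r^{(s-t)/\theta}C^t_r(E)\le C^s_r(E)\le r^{s-t}C^t_r(E)\quad(t\le s),
  \qquad C^d_r(E)\le1\le C^0_r(E).
\]
So each limit is continuous and strictly decreasing in $s$, with one zero, which
lies in $[0,d]$. The corresponding limit of $C^s_r(E)$ is $\infty$ to the left
of this zero and $0$ to the right.

\subsection{Dyadic scales}
Let $D_r=\{2^k\Phi(r)\colon k=0,1,2,\dots\}\cap(0,r]$. Every point of
$[\Phi(r),r]$ lies in $[u,2u)$ for some $u\in D_r$. Hence, for $t\ge0$ and
$\varepsilon>0$,
\begin{equation}\label{eq:dyadic}
  J^t_r\lesssim\sum_{u\in D_r}u^{-t}K_u\mAnd
  \sum_{u\in D_r}u^\varepsilon\le\frac{r^\varepsilon}{1-2^{-\varepsilon}}.
\end{equation}

\section{Proof of Theorem~\ref{thm:main}(i)}\label{sec:UB}

Given $f\colon X\to\R^N$ and a finite set $A\subset X$, let $M_u(A)$ be the
largest number of points of $A$ that $f$ maps into a single set of diameter at
most $u$. The upper bound needs only the following property of $f$: for each
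$\varepsilon>0$,
\begin{equation}\label{eq:U}\tag{U}
  \sum_{y\in A}K_u(x,y)\lesssim u^{-\varepsilon}M_u(A)
  \qquad(x\in X,\ A\subset X\text{ finite},\ 0<u\le1).
\end{equation}

\begin{lemma}\label{lem:U}
Every coding map $\pia$ satisfies \eqref{eq:U} for the kernel
$Z_u(x\wedge y)$.
\end{lemma}

\begin{proof}
We start from the usual covering of a cylinder (cf.\ \cite{Falconer1988} and
\cite[Lemma~3.2]{FLM}). By \eqref{eq:coding}, $\pia([I])$ lies in a translate of
$T_I\pia(\Sigma)$, hence in a box with sides $\lesssim\alpha_k(T_I)$. This box
is covered by $\lesssim1/Z_u(I)$ cubes of diameter $u$, so
\[
  Z_u(I)\,\#(A\cap[I])\lesssim M_u(A).
\]
Let $\ell\ge0$ be the least integer with $\lambda^\ell\le u$. Then $Z_u(I)=1$
for all words of length at least $\ell$. Grouping the points $y$ by the length
of $x\wedge y$, truncated at $\ell$, we get
\[
  \sum_{y\in A}K_u(x,y)\le\sum_{n=0}^{\ell}Z_u(x|n)\,\#(A\cap[x|n])
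  \lesssim\log(2/u)\,M_u(A).\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:UB}
Let $f\colon X\to\R^N$ be bounded and satisfy \eqref{eq:U}, and let
$E\subset X$. Then for $0\le t<s$,
\begin{equation}\label{eq:UB}
  S^s_r(f(E))\lesssim r^{(s-t)/2}\,C^t_r(E).
\end{equation}
Consequently $\ldim_\Phi f(E)\le\ldim_{K,\Phi}E$ and
$\udim_\Phi f(E)\le\udim_{K,\Phi}E$.
\end{proposition}

\begin{proof}
Put $\delta=\Phi(r)$. Let $\calQ$ consist of the cubes
$uN^{-1/2}(z+[0,1)^N)$ with $u\in D_r$ and $z\in\mathbb Z^N$. Such a cube has
diameter $u$, and any two of them are nested or disjoint. Writing
$A_Q=A\cap f^{-1}(Q)$, choose a finite set $A\subset E$ of largest cardinality
subject to
\begin{equation}\label{eq:sparse}
  \#A_Q\le(|Q|/\delta)^s\qquad\text{for all }Q\in\calQ.
\end{equation}
This is possible because singletons qualify, while \eqref{eq:sparse} allows at
most one point for each of the finitely many cubes of diameter $\delta$ that
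meet $f(E)$.

Call $Q$ \emph{full} if $\#A_Q=\lfloor(|Q|/\delta)^s\rfloor$. For each $x\in E$,
some full cube contains $f(x)$. If $x\in A$, the cube of diameter $\delta$ does.
If $x\notin A$, take a cube for which $A\cup\{x\}$ violates \eqref{eq:sparse}.
The maximal full cubes therefore cover $f(E)$. They are disjoint, and each
satisfies $|Q|^s\le2\delta^s\#A_Q$. Thus
\begin{equation}\label{eq:cover}
  S^s_r(f(E))\le2\delta^s\,\#A.
\end{equation}

For $u\in D_r$, a set of diameter at most $u$ meets boundedly many cubes of
$\calQ$ of diameter $u$, so \eqref{eq:sparse} gives
$M_u(A)\lesssim(u/\delta)^s$. Let $\varepsilon=(s-t)/2$. By \eqref{eq:dyadic}
and \eqref{eq:U}, for every $x\in A$,
\[
  \sum_{y\in A}J^t_r(x,y)
  \lesssim\sum_{u\in D_r}u^{-t-\varepsilon}(u/\delta)^s
  \lesssim r^\varepsilon\delta^{-s}.
\]
Testing the capacity with the uniform probability measure on $A$ gives
$1/C^t_r(E)\lesssim r^\varepsilon/(\delta^s\#A)$. Together with
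\eqref{eq:cover}, this is \eqref{eq:UB}.

Finally, if the lower (or upper) limit of $C^t_r(E)$ is finite, then by
\eqref{eq:UB} the same limit of $S^s_r(f(E))$ is zero for all $s>t$. The two
dimension bounds follow.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Combine Lemma~\ref{lem:U} with Proposition~\ref{prop:UB}.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}(ii)}\label{sec:LB}

Let $(\Omega,\bbP)$ be a finite measure space, and let
$f_\omega\colon X\to\R^N$, $\omega\in\Omega$, be continuous maps with
$(\omega,x)\mapsto f_\omega(x)$ measurable. The lower bound needs only the
transversality condition
\begin{equation}\label{eq:T}\tag{T}
  \bbP\{\omega\colon|f_\omega(x)-f_\omega(y)|\le u\}\lesssim K_u(x,y)
  \qquad(x,y\in X,\ u>0).
\end{equation}
For coding maps this is known; see
\cite{Falconer1988,Solomyak1998}, \cite[Lemma~5.1]{JPS} and, for the present
norm condition, \cite{BSS}. We include a version of the standard argument to
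keep the proof self-contained.

\begin{lemma}\label{lem:T}
Suppose that $\|T_i\|+\|T_j\|<1$ for all $i\ne j$, and let $\rho>0$. Then the
maps $\pia$ satisfy \eqref{eq:T} for the kernel $Z_u(x\wedge y)$, where $\bbP$
is $\calL^{dm}$ restricted to $\Omega=\{\bfa\colon|\bfa|\le\rho\}$.
\end{lemma}

\begin{proof}
We may assume $x\ne y$. Write $x=Iix'$ and $y=Ijy'$, where $I=x\wedge y$ and
$i\ne j$. Then $\pia(x)-\pia(y)=T_Ig(\bfa)$ for the linear map
\[
  g(\bfa)=a_i-a_j+T_i\pia(x')-T_j\pia(y').
\]
Let $H\subset\R^{dm}$ be the $d$-dimensional subspace of vectors $\bfb$ with
\[
  b_i=(1-\|T_i\|)v,\qquad b_j=-(1-\|T_j\|)v,\qquad b_k=0\ \ (k\ne i,j)
\]
for some $v\in\R^d$. For such $\bfb$, every map $z\mapsto T_kz+b_k$ sends the
ball $\{|z|\le|v|\}$ into itself. Hence $|\pi^{\bfb}|\le|v|$ on $\Sigma$, and
\[
  |g(\bfb)|\ge2(1-\|T_i\|-\|T_j\|)\,|v|\gtrsim|\bfb|.
\]
So $g$ maps each translate of $H$ bijectively onto $\R^d$, with Jacobian
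$\gtrsim1$.

If $|\bfa|\le\rho$ and $|T_Ig(\bfa)|\le u$, then $g(\bfa)$ belongs to
$\{w\colon|w|\le R,\ |T_Iw|\le u\}$, where $R=2\rho/(1-\lambda)$. This set lies
in a box with sides $2\min\{R,u/\alpha_k(T_I)\}$, whose volume is
$\lesssim Z_u(I)$. Thus these $\bfa$ occupy $d$-dimensional measure
$\lesssim Z_u(I)$ in each translate of $H$. Integrating over
$H^\perp\cap\Omega$ gives \eqref{eq:T}.
\end{proof}

\begin{proposition}\label{prop:LB}
Assume \eqref{eq:T}, and let $E\subset X$. Then for $\bbP$-a.e.\ $\omega$,
\[
  \ldim_\Phi f_\omega(E)\ge\ldim_{K,\Phi}E\mAnd
  \udim_\Phi f_\omega(E)\ge\udim_{K,\Phi}E.
\]
\end{proposition}

\begin{proof}
Let $0\le t<s$, and suppose that for all large $k$ we have scales
$r_k\le2^{-k}$ with $C^s_{r_k}(E)>1$. We claim that for a.e.\ $\omega$ and all
sufficiently large $k$,
\begin{equation}\label{eq:claim}
  S^t_r(f_\omega(E))\ge1\qquad\text{whenever }r_k\le r\le2r_k.
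\end{equation}

Choose probability measures $\mu_k$ on $\overline E$ with
$\iint J^s_{r_k}\,d\mu_k\,d\mu_k\le1$. Then
$\iint K_u\,d\mu_k\,d\mu_k\le u^s$ for all $u\in D_{r_k}$. Put
\[
  W_k(\omega)=\sum_{u\in D_{r_k}}u^{-t}\,
  (\mu_k\times\mu_k)\{(x,y)\colon|f_\omega(x)-f_\omega(y)|\le4u\}.
\]
Fubini's theorem, \eqref{eq:T}, $K_{4u}\lesssim K_u$ and \eqref{eq:dyadic} give
\[
  \int W_k\,d\bbP\lesssim\sum_{u\in D_{r_k}}u^{s-t}\lesssim2^{-k(s-t)}.
\]
This is summable, so for a.e.\ $\omega$ we have $W_k(\omega)\le1$ for all large
$k$. Fix such $\omega$ and $k$.

Let $r_k\le r\le2r_k$, and let $\{U_i\}$ cover $f_\omega(E)$ with
$\Phi(r)\le|U_i|\le r$. An infinite cover has $\sum_i|U_i|^t=\infty$, so assume
that the cover is finite. Then $\overline E$ can be partitioned into Borel sets
$E_i\subset f_\omega^{-1}(\overline{U_i})$. Since $\Phi(r_k)\le|U_i|\le2r_k$,
there is $u_i\in D_{r_k}$ with $u_i\le|U_i|\le4u_i$. The sets $E_i\times E_i$
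are disjoint, and $|f_\omega(x)-f_\omega(y)|\le4u_i$ on $E_i\times E_i$. Hence
$\sum_iu_i^{-t}\mu_k(E_i)^2\le W_k(\omega)\le1$, and by the Cauchy--Schwarz
inequality
\[
  1=\Big(\sum_i\mu_k(E_i)\Big)^2
  \le\Big(\sum_iu_i^t\Big)\Big(\sum_iu_i^{-t}\mu_k(E_i)^2\Big)
  \le\sum_i|U_i|^t.
\]
This proves \eqref{eq:claim}. Note that $S^t_r$ is non-increasing in $t$, so
\eqref{eq:claim} also holds for all smaller exponents.

If $s<\udim_{K,\Phi}E$, then suitable scales $r_k$ exist, and \eqref{eq:claim}
gives $\udim_\Phi f_\omega(E)\ge t$ a.e. If $s<\ldim_{K,\Phi}E$, we may take
$r_k=2^{-k}$. Then the intervals $[r_k,2r_k]$ contain all small $r$, and
\eqref{eq:claim} gives $\ldim_\Phi f_\omega(E)\ge t$ a.e. Taking all rational
$t<s$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Apply Lemma~\ref{lem:T} and Proposition~\ref{prop:LB} with $\rho=1,2,\dots$,
and use part~(i).
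\end{proof}

\section{Orthogonal projections and fractional Brownian images}
\label{sec:euclid}

For Theorem~\ref{thm:euclid} it remains to check \eqref{eq:U} and \eqref{eq:T}.
Let $E\subset\R^d$ and $0<\alpha\le1$. On $X=\overline E$ we use the kernel
\[
  K_u(x,y)=\min\{1,\,u^p|x-y|^{-\alpha p}\}.
\]
The substitution $v=u^{1/\alpha}$ turns $u^{-s}K_u(x,y)$ into
$v^{-\alpha s}\min\{1,(v/|x-y|)^{\alpha p}\}$, and the range $[\Phi(r),r]$ into
$[\Phi_\alpha(r^{1/\alpha}),r^{1/\alpha}]$. Therefore
\begin{equation}\label{eq:profile}
  \ldim_{K,\Phi}E=\frac1\alpha\,\ldim^{\alpha p}_{\Phi_\alpha}E\mAnd
  \udim_{K,\Phi}E=\frac1\alpha\,\udim^{\alpha p}_{\Phi_\alpha}E.
\end{equation}

\begin{lemma}\label{lem:holder}
Suppose that $f\colon X\to\R^N$ takes values in a $p$-dimensional subspace and
is $\beta$-H\"older for every $0<\beta<\alpha$. Then $f$ satisfies \eqref{eq:U}.
\end{lemma}

\begin{proof}
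Let $0<\eta<1$ and $X_n=\{y\in X\colon|x-y|^\alpha\le2^nu\}$ for $n\ge0$. Then
$X_\ell=X$ for some $\ell\lesssim\log(2/u)$. By H\"older continuity with
exponent $(1-\eta)\alpha$, the set $f(X_n)$ lies in a $p$-dimensional ball of
radius $\lesssim(2^nu)^{1-\eta}\le2^nu^{-\eta}\cdot u$. It is therefore covered
by $\lesssim(2^nu^{-\eta})^p$ sets of diameter $u$. If $n$ is the least index
with $y\in X_n$, then $K_u(x,y)\le2^{-(n-1)p}$. Hence
\[
  \sum_{y\in A}K_u(x,y)\le\sum_{n=0}^\ell2^{-(n-1)p}\,\#(A\cap X_n)
  \lesssim\log(2/u)\,u^{-\eta p}M_u(A).
\]
Taking $\eta<\varepsilon/p$ gives \eqref{eq:U}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
For (i), take $\alpha=1$. Each $P_V$ is Lipschitz, so it satisfies \eqref{eq:U}
by Lemma~\ref{lem:holder}. Condition \eqref{eq:T} follows from the classical
bound $\gamma_{d,p}\{V\colon|P_Vz|\le u\}\lesssim(u/|z|)^p$ for $z\ne0$
\cite[Lemma~3.11]{Mattila}.

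For (ii), recall that almost surely $B_\alpha$ is $\beta$-H\"older on compact
sets for every $\beta<\alpha$ \cite[Chapter~18]{Kahane}. So \eqref{eq:U} holds
almost surely. For $x\ne y$ the density of $B_\alpha(x)-B_\alpha(y)$ is at most
$|x-y|^{-\alpha p}$, which gives \eqref{eq:T}.

In both cases the result follows from Propositions~\ref{prop:UB}
and~\ref{prop:LB} and \eqref{eq:profile}.
\end{proof}

\section{Final remarks}\label{sec:remarks}

It was already observed in \cite{Feng} that the norm condition of
Theorem~\ref{thm:main}(ii) suffices and that $\Phi(r)/r\to0$ is not needed. The
only gain in generality here is the removal of \eqref{eq:growth}.

That condition is a real restriction. Consider $F=\{1/\log n\colon n\ge3\}$. For
small $r$, every point of $(0,h]$ is within $\Phi(r)$ of $F$, where
$h=1/\log(1/\Phi(r))$. Hence $S^s_r(F)\ge r^{s-1}h/3$ for $s<1$, and both
$\Phi$-intermediate dimensions of $F$ equal $1$ whenever \eqref{eq:growth}
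holds. For $\Phi(r)=e^{-1/r^2}$, covering $[0,r]$ by one interval and the
remaining points separately gives $S^s_r(F)\le r^s+e^{1/r-s/r^2}$, so both
dimensions are $0$. Scale functions violating \eqref{eq:growth} are thus needed
to interpolate between the Hausdorff and box-counting dimensions of $F$, and
Theorems~\ref{thm:main} and~\ref{thm:euclid} apply to them.

\end{document}
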